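\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ecyl}{e_{\rm cyl}}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{Step #1: #2}\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Per}{Per}

\title{Scrolls and jamming in strongly pre-strained multilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much energy a strongly pre-strained multilayer can release by rolling up if it may not pass through itself. We work in three-dimensional nonlinear elasticity with almost everywhere injective deformations. The plate has thickness $h$, no preferred rolling direction, and a misfit $h\ll\eps\ll1$, which lies beyond the known hierarchy of plate theories. A new transition occurs at $\eps\sim\sqrt h$. Below it the plate attains the energy of an ideal cylinder. Above it the plate is jammed: to leading order, no deformation improves on the flat state. At the critical scaling we prove an explicit lower bound which depends only on the ratio of area to perimeter. It is of optimal order for every Lipschitz domain, and for long strips it is attained by two tight scrolls rolled in from opposite edges. We also identify the limiting curvature of almost minimisers. The proof shows that every scroll needs a piece of the free edge as its core.
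\end{abstract}

\tableofcontents

\section{Introduction}

A film made of two layers of different natural length curls up when it is detached from its support. If the film is much wider than the radius it prefers, it does not stop after one turn but winds onto itself. Nano-scrolls are manufactured in this way \cite{SE,Gr}. In a scroll with many windings the elastic forces meet a geometric obstacle. The windings have positive thickness and cannot pass through one another, so they cannot all have the preferred radius.

The variational theory of such films is organised by the strength of the pre-strain. Consider a plate $\Omega_h=\omega\times(-h/2,h/2)$ with a misfit of size $\eps=h^{\alpha-1}$. For $\alpha=2$, Schmidt derived a Kirchhoff theory with spontaneous curvature and showed that its minimisers are cylinders \cite{S1,S2}. De Benito Delgado and Schmidt derived the limiting theories for $\alpha>2$ in \cite{BS1} and studied their minimisers in \cite{BS2}. In the isotropic case these are spherical caps for $\alpha>3$ and infinitesimal cylinders for $2<\alpha<3$. At $\alpha=3$ their computations indicate a phase transition, see also \cite{BST}. The purpose of that programme is to predict the optimal shape from the pre-strain and the aspect ratio, with nano-scrolls among the motivating examples. In all of these regimes, however, the number of windings stays bounded as $h\to0$.

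This paper treats the range $1<\alpha<2$, and more generally every misfit with $h\ll\eps\ll1$. One might expect the cylinders of the Kirchhoff regime to persist. They do, if the plate may penetrate itself. For injective deformations we find a second transition, at $\alpha=3/2$. If $\alpha>3/2$, optimal configurations are locally circular cylinders of the preferred radius. If $\alpha<3/2$, the minimal energy is that of the \emph{flat} plate, and optimal configurations are flat on the scale of the preferred radius. If $\eps=\sqrt{\theta h}$, the minimal energy lies strictly in between. For long strips we compute it exactly, together with the distribution of curvature. Both are those of a pair of tightly wound spirals.

The exponent is easy to guess. The preferred radius is of order $h/\eps$, so a single scroll has about $\eps/h$ windings of total thickness $\eps$. This is comparable to the radius when $\eps^2\sim h$. But the count says nothing about other configurations. The plate might form many small scrolls, or fold, or crumple. Since the energy is much larger than $h^2$, geometric rigidity does not control the plate as a whole, and for $\alpha<11/6$ origami folds have negligible cost \cite{CM}. We show that none of this helps. The energy released by bending is governed by the total mean curvature, which is an average of the total curvatures of plane sections. A simple plane curve can accumulate total curvature only by spiralling around one of its ends, and the ends of the sections lie on the edge of the plate. Thus the edge supplies a limited length of cores, and the thickness limits what each core can carry.

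Non-interpenetration in dimension reduction has been studied for plates by Olbermann and Runa \cite{OR} and for rods by Bene\v{s}ov\'a, Campbell, Hencl and Kru\v{z}\'ik \cite{BCHK}. There the question is which limiting deformations are admissible. Bartels, Meyer and Palus \cite{BMP} simulate self-avoiding bilayers and observe spirals. In the engineering literature the radii of multiple windings are modelled by assuming a rolled shape, see e.g.\ \cite{V}. We know of no earlier ansatz-free result in which self-contact changes the minimal energy of a free plate at leading order. Our proof relies on \cite{FJM,S2,P} and borrows four classical ideas: Crofton's formulae \cite{Sa}, Hopf's secant argument \cite{Ho}, minimal connections \cite{BCL} and Seifert's smoothing of crossings \cite{Se}.

We leave two questions open. At the critical scaling and for general $\omega$ our bounds agree only in order of magnitude. Also, we do not treat materials with a preferred rolling direction.

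\subsection*{Outline}

Section~\ref{sec:setting} fixes the model and lists the results that we quote. In Section~\ref{sec:results} we state the theorems and reduce them to an upper bound and a geometric inequality. The upper bound is constructed in Section~\ref{sec:upper}. Section~\ref{sec:local} describes the local structure of deformations with bounded energy, and Section~\ref{sec:sections} proves the geometric inequality.

\section{The setting}\label{sec:setting}

\subsection{Pre-strained multilayers without interpenetration}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain with area $|\omega|$ and perimeter $|\partial\omega|$. We let $h\to0$ along a sequence and assume that $\eps=\eps_h>0$ satisfies
\[
\eps\to0,\qquad L:=\eps/h\to\infty,\qquad \eps^2/h\to\theta\in[0,\infty].
\]
The normalised energy of $y\in W^{1,2}(\Omega_h;\R^3)$ is
\[
e^h(y)=\frac1{\eps^2}\fint_{\Omega_h}W_0\big(x_3/h,\nabla y\,(I+\eps B(x_3/h))\big)\dd x ,
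\]
where $B\in L^\infty((-\frac12,\frac12);\R^{3\times3})$. The hypotheses on $W_0$ are those of \cite{S2,BS1}. For a.e.\ $t$, the function $W_0(t,\cdot)$ is continuous and frame indifferent, vanishes on $SO(3)$, is $C^2$ in a fixed neighbourhood of $SO(3)$, and is bounded below by $c\dist^2(\cdot,SO(3))$ with $c>0$. The forms $Q_3(t,\cdot)=D^2W_0(t,I)$ are bounded in $t$, and $W_0(t,I+F)=\frac12Q_3(t,F)+o(|F|^2)$ uniformly in $t$.

We call $y$ \emph{admissible} if it is injective outside a null set. No continuity and no boundary conditions are required. The infimum of $e^h$ over admissible deformations is denoted by $e^h_{\min}$. Admissible $y^h$ with $e^h(y^h)-e^h_{\min}\to0$ are called \emph{almost minimisers}.

Let $\hat G$ be the extension of $G\in\R^{2\times2}$ by zeros and $\check B$ the upper left $2\times2$ block of $B$. The effective forms are
\[
Q_2(t,G)=\min_{c\in\R^3}Q_3(t,\hat G+c\otimes e_3),\qquad
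\overline Q_2^\star(F)=\min_{E\in\R^{2\times2}_{\rm sym}}\int_{-1/2}^{1/2}Q_2(t,E+tF+\check B(t))\dd t .
\]
We assume that there are constants $\ecyl\ge0$ and $D>0$ with
\begin{equation}\label{eq:iso}
\tfrac12\overline Q_2^\star(-\lambda\,e\otimes e)=\ecyl+D(\lambda-1)^2\qquad\text{for all }\lambda\in\R,\ e\in S^1 .
\end{equation}
Thus $\ecyl$ is the energy of the best cylinder and $\ecyl+D$ that of the flat plate.

\medskip\noindent\emph{Example.} Suppose that the layers are isotropic, with arbitrary moduli, and that each $\check B(t)$ is a multiple of the identity. The left-hand side of \eqref{eq:iso} is then a strictly convex quadratic polynomial in $\lambda$, independent of $e$. Let $\lambda_0$ be its minimiser. Unless $\lambda_0=0$, we obtain \eqref{eq:iso} by turning the plate over if necessary and replacing $(\eps,B)$ by $(\lambda_0\eps,B/\lambda_0)$. This includes the prototypical model $B(t)=tI$ of \cite{BS2}.

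\subsection{Natural units and cylinders}

From now on we multiply both $x$ and $y$ by $L$. The plate becomes $L\omega\times I_\eps$ with $I_\eps=(-\eps/2,\eps/2)$, its preferred radius is $1$, and $\eps L\to\theta$. For $V\subset L\omega$ put
\[
\mathcal E(V)=\frac1{\eps^3}\int_{V\times I_\eps}W_0\big(x_3/\eps,\nabla y(I+\eps B(x_3/\eps))\big),\qquad
\mathcal R(V)=\frac1{\eps^3}\int_{V\times I_\eps}\dist^2(\nabla y,SO(3)).
\]
Then $e^h(y)=\mathcal E(L\omega)/|L\omega|$ and $\mathcal R(V)\le C(\mathcal E(V)+|V|)$.

For an immersion $u$ of a planar domain, $\nu$ is the unit normal in the direction of $\partial_1u\wedge\partial_2u$, and $H=g^{ij}\nu\cdot\partial_{ij}u$ is the sum of the principal curvatures. A \emph{cylinder} is a map which in suitably rotated coordinates reads $u(x)=\xi(x_1)+x_2a$. Here the \emph{axis} $a$ is a unit vector, and $\xi$ is a $W^{2,2}_{\rm loc}$ curve of unit speed with $\xi'\perp a$. In this case $H$ is the signed curvature of $\xi$.

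We use three known results.
\begin{enumerate}
\item[(R)] Rigidity \cite{FJM}. If $\Omega\subset\R^3$ is a bounded Lipschitz domain and $y\in W^{1,2}(\Omega;\R^3)$, then $\|\nabla y-R\|_{L^2}\le C\|\dist(\nabla y,SO(3))\|_{L^2}$ for some $R\in SO(3)$. The constant depends only on $\Omega$ and is invariant under dilations.
\item[(K)] The Kirchhoff lower bound \cite{S2}. Let $V$ be a fixed square and $u\in W^{2,2}(V;\R^3)$ an isometric immersion. If $\eps\to0$ and $\eps^{-1}\int_{V\times I_\eps}|y-u|^2\to0$, then $\liminf\mathcal E(V)\ge\frac12\int_V\overline Q_2^\star((\nabla u)^\top\nabla\nu)$. For a cylinder, this bound equals $\int_V(\ecyl+D(H-1)^2)$ by \eqref{eq:iso}.
\item[(D)] Developability \cite{P}. A $W^{2,2}$ isometric immersion $u$ of a disc into $\R^3$ is $C^1$. Each point has a neighbourhood on which $\nabla u$ is constant, or lies on a chord of the disc on which $\nabla u$ is constant.
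\end{enumerate}

The shape of a deformation will be described as follows.

\begin{definition}\label{def:cyl}
A \emph{cylindrical approximation} of a sequence $(y^h)$ consists of families of non-overlapping squares $Q\subset L\omega$ of side $S_h\to\infty$, which cover $L\omega$ up to an area $o(L^2)$, and of smooth cylinders $u_Q$ with curvatures $H_Q$. Setting $H^h=H_Q$ on $Q$ and $H^h=0$ elsewhere, we require
\[
\sup_Q\frac1\eps\int_{Q\times I_\eps}|y^h-u_Q|^2\to0,\qquad
\ecyl+D\fint_{L\omega}(H^h-1)^2\le e^h(y^h)+o(1).
\]
\end{definition}

By Lemma~\ref{lem:exist} below, every sequence with bounded energy has a cylindrical approximation, whether or not it is admissible.

\section{Optimal configurations below, at and above the critical scaling}\label{sec:results}

For $A>0$ let $\mu=\mu(A)\in(0,1)$ solve $A=4\pi\mu/(1-\mu^2)^2$, and put $r_\pm=1/(1\mp\mu)$. The annulus
\[
Z_A=\{z\in\R^2:r_-<|z|<r_+\}=\big\{z:\big||z|^{-1}-1\big|<\mu\big\}
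\]
has area $A$. We define
\[
\Phi(A)=\fint_{Z_A}\big(|z|^{-1}-1\big)^2\dd z=2\mu^2-1+(1-\mu^2)^2\,\frac{\operatorname{artanh}\mu}{\mu}.
\]
This function increases strictly from $0$ to $1$. The quantity to be compared with it is
\[
\sigma^h=(e^h_{\min}-\ecyl)/D,
\]
the fraction of the available energy which the plate fails to release.

\begin{theorem}\label{thm:regimes}
Let $\omega$ be a bounded Lipschitz domain contained in a strip of width $w$.
\begin{enumerate}[a)]
\item If $\theta=0$, then $\sigma^h\to0$.
\item If $0<\theta<\infty$, then
\[
0<\Phi\Big(\frac{\theta|\omega|}{|\partial\omega|}\Big)\le\liminf_{h\to0}\sigma^h\le\limsup_{h\to0}\sigma^h\le\mu\Big(\frac{\theta w}2\Big)^2<1 .
\]
\item If $\theta=\infty$, then $\sigma^h\to1$.
\end{enumerate}
Without the constraint of injectivity, $\inf e^h\to\ecyl$ in all three cases.
\end{theorem}

\begin{theorem}\label{thm:strip}
Let $0<\theta<\infty$ and $\omega=\omega_\ell:=(-w/2,w/2)\times(0,\ell)$. Then
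\[
\Phi\Big(\frac{\theta w}2\,\frac{\ell}{\ell+w}\Big)\le\liminf_{h\to0}\sigma^h\le\limsup_{h\to0}\sigma^h\le\Phi\Big(\frac{\theta w}2\Big).
\]
In particular, both limits tend to $\Phi(\theta w/2)$ as $\ell\to\infty$. The upper bound is realised by two tight scrolls which are rolled in from the edges $x_1=\pm w/2$.
\end{theorem}

\begin{theorem}\label{thm:shape}
Let $H^h$ be the curvature of any cylindrical approximation of a sequence of almost minimisers.
\begin{enumerate}[a)]
\item If $\theta=0$, then $\fint_{L\omega}(H^h-1)^2\to0$.
\item If $0<\theta<\infty$, $\omega=\omega_\ell$ and $A=\theta w/2$, then for every bounded continuous $\psi$
\[
\lim_{\ell\to\infty}\limsup_{h\to0}\Big|\fint_{L\omega_\ell}\psi(H^h)-\fint_{Z_A}\psi\big(|z|^{-1}\big)\dd z\Big|=0 .
\]
\item If $\theta=\infty$, then $\fint_{L\omega}(H^h)^2\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\eps=h^{\alpha-1}$, the cases $\theta=0$ and $\theta=\infty$ are $3/2<\alpha<2$ and $1<\alpha<3/2$. Since $\eps$ may tend to zero arbitrarily slowly, Theorem~\ref{thm:regimes}c) also shows that a sufficiently wide film with a fixed small misfit can release only a small fraction of the available energy.
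\end{remark}

\begin{remark}
As $A\to0$ we have $\Phi\sim\mu^2/3\sim A^2/(48\pi^2)$, and as $A\to\infty$ we have $1-\Phi\sim2(1-\mu^2)\sim4\sqrt{\pi/A}$. So the two bounds in Theorem~\ref{thm:regimes}b) are of the same order at both ends of the range of $\theta$. In the optimal scroll $1/r_-+1/r_+=2$, that is, the preferred curvature is the mean of the innermost and the outermost one. A single scroll would give the larger value $\Phi(\theta w)$.
\end{remark}

The theorems follow from two propositions. In the first, $r_+=1$ if $\theta=0$.

\begin{proposition}\label{prop:upper}
We always have $\limsup\sigma^h\le1$. If $\theta<\infty$, $\omega\subset(-w/2,w/2)\times\R$ and $r_+=r_+(\theta w/2)$, then
\[
\limsup_{h\to0}\sigma^h\le\fint_\omega(\lambda(X_1)-1)^2\dd X,\qquad\lambda(X_1):=\big(r_+^2-\theta|X_1|/\pi\big)^{-1/2}.
\]
Without injectivity, $\limsup\inf e^h\le\ecyl$.
\end{proposition}

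\begin{proposition}\label{prop:main}
Let $0<\theta\le\infty$. Let $f:\R\to(0,\infty)$ be even and convex with at most quadratic growth, and put $J_f=\int_{\R^2}\big(2|z|^{-1}-f(|z|^{-1})\big)_+\dd z$. Then every cylindrical approximation of an admissible sequence with bounded energy satisfies
\[
\limsup_{h\to0}\fint_{L\omega}\big(2H^h-f(H^h)\big)\le\frac{|\partial\omega|}{\theta|\omega|}\,J_f .
\]
\end{proposition}

The competitors in the first two statements of Proposition~\ref{prop:upper} are Lipschitz, injective and orientation preserving. The theorems therefore also hold for homeomorphisms, and for deformations satisfying the Ciarlet--Ne\v{c}as condition \cite{CN}.

\begin{proof}[Proof of Theorems \ref{thm:regimes} and \ref{thm:strip}]
Condition \eqref{eq:iso} is invariant under rotations of the reference domain, so Proposition~\ref{prop:upper} applies. The function $\lambda$ takes values in $[1-\mu,1+\mu]$ with $\mu=\mu(\theta w/2)$. On $\omega_\ell$ it has the same distribution as $|z|^{-1}$ on $Z_{\theta w/2}$. This gives all upper bounds.

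Lemma~\ref{lem:exist} shows that $\liminf e^h(y^h)\ge\ecyl$ for every sequence. For the other lower bounds, apply Proposition~\ref{prop:main} to almost minimisers with $f(s)=s^2+1-\mu^2$, $0<\mu<1$. Then $2s-f(s)=\mu^2-(s-1)^2$. If $\theta<\infty$, take $\mu=\mu(A)$ with $A=\theta|\omega|/|\partial\omega|$. Then $J_f=A(\mu^2-\Phi(A))$, and so $\liminf\sigma^h\ge\liminf\fint(H^h-1)^2\ge\Phi(A)$. If $\theta=\infty$, we get $\liminf\sigma^h\ge\mu^2$ and let $\mu\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
We have $\fint(H^h-1)^2\le\sigma^h+o(1)$, which gives a). In case c) it gives $\fint((H^h)^2-2H^h)\le o(1)$. Proposition~\ref{prop:main} with $f(s)=s^2/2+\eta$ and $\eta\to0$ yields $\fint(2H^h-(H^h)^2/2)\le o(1)$. Adding the two inequalities proves c).

For b), let $\psi\in C_c^\infty(\R)$ be even and $\mu=\mu(A)$. For small $|t|$ we may use $f(s)=s^2+1-\mu^2+t\psi(s)$, and by dominated convergence
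\[
J_f=A(\mu^2-\Phi(A))-t\int_{Z_A}\psi(|z|^{-1})\dd z+o(t).
\]
Since $\limsup\fint(H^h-1)^2\le\Phi(A)$, Proposition~\ref{prop:main} gives
\[
\limsup_{h\to0}\ t\Big(\fint_{Z_A}\psi(|z|^{-1})-\fint_{L\omega_\ell}\psi(H^h)\Big)\le o(t)+C/\ell .
\]
Let $\ell\to\infty$ and then $t\to0^\pm$. It follows that the distribution of $|H^h|$ converges to that of $|z|^{-1}$ in the iterated limit. In particular the lower limit of $\fint(|H^h|-1)^2$ is at least $\Phi(A)$. The identity $(s-1)^2=(|s|-1)^2+4s_-$ now shows that $\fint(H^h)_-\to0$.
\end{proof}

\section{Construction of double scrolls}\label{sec:upper}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $\theta<\infty$ and fix $\theta'>\theta$. We define $r_+$ and $\lambda$ with $\theta'$ in place of $\theta$, and let $\theta'\downarrow\theta$ at the end.

\step1{The profile.} Put $b=\theta'/(2\pi L)$, so that $\eps/(2\pi b)\to\theta/\theta'<1$. Let $T=(\cos\varphi,\sin\varphi)$, $N=(-\sin\varphi,\cos\varphi)$, $\rho=r_+-b\varphi$ and $O=(2r_++b,r_+)$. The spiral
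\[
\varphi\mapsto O-\rho N-bT,\qquad\varphi\ge0,
\]
has derivative $\rho T$. It leaves the point $(2r_+,0)$ horizontally and has curvature $1/\rho$, where $\rho^2=r_+^2-2bs$ after length $s$. Let $\xi$ be the unit speed curve with $\xi(0)=0$ which consists of the segment $[-2r_+,2r_+]\times\{0\}$, this spiral and its mirror image. Its curvature is $\kappa(s)=\lambda(s/L)+o(1)$ for $2r_+<|s|\le wL/2+O(1)$. Let $T(s),N(s)$ be its tangent and normal, complete them to a rotation $R=(T,a,N)$, and put $\Psi(s,z,\tau)=\xi(s)+za+\tau N(s)$. Then $\nabla\Psi=R\operatorname{diag}(1-\tau\kappa,1,1)$.

\step2{The energy.} Write $X=(x_1,x_2)/L$ and $t=x_3/\eps$. Let $E(X_1)\in\R^{2\times2}_{\rm sym}$ and $d(X_1,t)\in\R^3$ be smooth and vanish for $|X_1|\le\eta$. The smooth functions
\[
p=\big(2E_{12}X_2-\tfrac12E_{22}'X_2^2,\ E_{22}X_2\big),\qquad v=(\partial_1p_1-E_{11})/\lambda
\]
satisfy $\operatorname{sym}\nabla p-v\lambda\,e_1\otimes e_1=E$. Define $y=\Psi\circ\Xi$, where
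\[
\Xi(x)=x+\big(\eps Lp(X),\eps v(X)\big)+\eps^2d(X_1,t).
\]
Then $R^\top\nabla y=I+O(\eps)$ everywhere, and for $|x_1|>2r_+$
\[
R^\top\nabla y=I+\eps\big(\widehat{\nabla p}-(t+v)\lambda\,e_1\otimes e_1+\partial_td\otimes e_3\big)+o(\eps).
\]
Since $Q_3$ depends only on the symmetric part of its argument,
\[
e^h(y)\to\fint_\omega\int_{-1/2}^{1/2}\tfrac12Q_3\big(t,\hat E-t\lambda\,e_1\otimes e_1+B+\partial_td\otimes e_3\big)\dd t\dd X .
\]
We approximate the optimal $E$ and $\partial_td$ in $L^2$. By \eqref{eq:iso}, the limit then comes arbitrarily close to $\ecyl+D\fint_\omega(\lambda-1)^2$.

\step3{Injectivity.} We have $\nabla\Xi=I+O(\eps)$ on a box containing the plate, so $\Xi$ is injective with $2$-Lipschitz inverse. Suppose that $\Psi$ identifies two points $(s,z,\tau)$ and $(s',z',\tau')$ in the image of $\Xi$. Then $z=z'$. The two spirals lie in disjoint discs, so two cases remain.

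First let both points belong to the same spiral. Their image $O-(\rho-\tau)N-bT$ determines $\rho-\tau>0$ and $\varphi$ modulo $2\pi$. If $\varphi-\varphi'=2\pi j$, then $|\tau-\tau'|=2\pi b|j|$ and $|s-s'|\le C|j|$. On the other hand, the definition of $\Xi$ gives $|\tau-\tau'|\le\eps+C\eps^2+C\eps(|j|+1)/L$. Hence $j=0$, and the points coincide.

Now let one point belong to the flat piece, whose cross-section lies in $[-2r_+,2r_+]\times(-\pi b,\pi b)$, and the other to the right spiral. If the latter has $X_1>\eta$, its image lies within $r_+-c$ of $O$ for some $c>0$, and so misses the flat piece. Otherwise $|\tau|<\pi b$. For $0<\varphi\le\pi$ the first coordinate of the image exceeds $2r_+$. For $\varphi\ge\pi$ its height exceeds $\pi b$, because the height of the spiral has the local minima $2\pi jb$ at $\varphi=2\pi j$. Thus $y$ is injective.

\step4{The flat plate and the circle.} For arbitrary $\theta$, repeat Step 2 with constant $E$, $p=EX$, $v=0$ and $d=d(t)$. If $\xi$ is a straight line, then $y$ is injective and the energy approaches $\ecyl+D$. If $\xi$ is the unit circle, the energy approaches $\ecyl$.
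\end{proof}

\section{Local structure of deformations with bounded energy}\label{sec:local}

Let $y=y^h$ satisfy $e^h(y^h)\le C$, so that $\mathcal R(L\omega)\le CL^2$. We only consider points at distance at least $2$ from $\partial(L\omega)$. The $1$-neighbourhood of a set $V$ is denoted by $V^*$.

\subsection{A smooth mid-surface}

Let $y_i$ be the mean of $y$ over the cube of side $\eps$ centred at $(\eps i,0)$, $i\in\mathbb Z^2$. Let $\Lambda$ be the tensor product of two centred cubic B-splines, and put
\[
u(x)=\sum_i\Lambda(x/\eps-i)\,y_i .
\]
The map $u$ is $C^2$. It is a polynomial of degree at most three in each variable on every \emph{cell}, that is, on every closed square $q$ of the grid $\eps\mathbb Z^2$. If $y$ is affine, then $u=y(\cdot,0)$.

Let $\mathcal O$ be the set of $3\times2$ matrices with orthonormal columns, and let $4q$ be the concentric square of side $4\eps$. Then (R) and Poincar\'e's inequality on $4q\times I_\eps$ give
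\[
\sup_q\big(\dist^2(\nabla u,\mathcal O)+\eps^2|\nabla^2u|^2\big)\le C\mathcal R(4q).
\]
Summing over cells, and using Poincar\'e's inequality once more, we get
\begin{equation}\label{eq:u}
\int_V\Big(\frac{\dist^2(\nabla u,\mathcal O)}{\eps^2}+|\nabla^2u|^2\Big)\le C\mathcal R(V^*),\qquad
\frac1\eps\int_{V\times I_\eps}|y-u|^2\le C\eps^2\big(|V^*|+\mathcal R(V^*)\big).
\end{equation}

A cell with centre $x_q$ is \emph{regular} if $\mathcal R(B_{\eps^{7/8}}(x_q))\le\eps^{1/4}$, and \emph{singular} otherwise. The union of the regular cells is denoted by $G$. Each point lies in at most $C\eps^{-1/4}$ of these discs, and $\diam u(q)\le C\eps(1+\mathcal R(4q)^{1/2})$. Therefore
\begin{equation}\label{eq:sing}
\sum_{q\text{ singular},\ q\cap V\ne\emptyset}\big(1+\eps^{-1}\diam u(q)\big)^2\le C\eps^{-1/2}\,\mathcal R(V^*).
\end{equation}

Admissibility enters the proof only through the next lemma.

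\begin{lemma}\label{lem:thick}
Fix $r\ge1$. Uniformly for $x,x'$ within distance $r\eps$ of $G$, the gradient $\nabla u$ is $o(1)$-close on $B_{r\eps}(x)$ to a single element of $\mathcal O$. If $y$ is admissible, then also
\[
|u(x)-u(x')|\ge(1-o(1))\min\{\eps,|x-x'|\}.
\]
In particular, $u$ is then an embedding of $G$.
\end{lemma}

\begin{proof}
Apply (R) on $B_{(r+5)\eps}(x)\times I_\eps$. In quadratic mean, $y$ is within $o(\eps)$ of a rigid motion and $\nabla y$ is within $o(1)$ of its gradient. The same bounds then hold uniformly for $u$ and $\nabla u$ on $B_{r\eps}(x)$. This proves the first claim, and the second if $|x-x'|\le\eps$.

If $|x-x'|>\eps$, the balls of radius $\eps/2$ about $(x,0)$ and $(x',0)$ are disjoint subsets of the plate. Outside a set of volume $o(\eps^3)$ we have $\det\nabla y=1+o(1)$ on them, and $y$ maps them into the balls of radius $(1+o(1))\eps/2$ about $u(x)$ and $u(x')$. By injectivity and the area formula, the union of the latter balls has volume at least $(1-o(1))\pi\eps^3/3$. So they overlap in a volume $o(\eps^3)$, which is the claim.
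\end{proof}

\subsection{Approximation by cylinders}

\begin{lemma}\label{lem:exist}
Every sequence with bounded energy has a cylindrical approximation.
\end{lemma}

\begin{proof}
\step1{Entire limits are cylinders.} Let $\bar u\in W^{2,2}_{\rm loc}(\R^2;\R^3)$ be an isometric immersion. (For smooth maps the claim is due to Hartman and Nirenberg \cite{HN}.) Apply (D) on larger and larger discs. For each point at which $\nabla\bar u$ is not locally constant we obtain a full line through it on which $\nabla\bar u$ is constant. If these lines are all parallel, then $\nabla\bar u$ is constant in their direction everywhere, and $\bar u$ is a cylinder. Otherwise two of them cross and every other one meets one of these two. So $\nabla\bar u$ has the same value on all of them and is locally constant elsewhere. By connectedness, $\bar u$ is affine.

\step2{Selection of squares.} Fix a large $S$ and tile the plane by squares $Q$ of side $S$ with centres $x_Q$. Keep those for which $B_{2\sqrt L}(x_Q)\subset L\omega$ and
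\[
\mathcal R(B_r(x_Q))\le Sr^2\qquad\text{for all }S\le r\le\sqrt L .
\]
If this inequality fails, the maximal function of the measure $\mathcal R$ exceeds $cS$ on all of $Q$. By the weak type estimate, the kept squares cover $L\omega$ up to an area $CL^2/S+o(L^2)$.

Consider any sequence of kept squares as $h\to0$. By \eqref{eq:u}, after translations, a subsequence of $u$ converges weakly in $W^{2,2}_{\rm loc}(\R^2)$ to an isometric immersion, and $y$ has the same limit in the sense of (K). The limit is a cylinder by Step 1, and it can be approximated in $W^{2,2}(Q)$ by smooth cylinders. Arguing by contradiction and using (K), we find smooth cylinders $u_Q$ such that, uniformly over the kept squares,
\[
\frac1\eps\int_{Q\times I_\eps}|y-u_Q|^2\to0,\qquad\int_Q\big(\ecyl+D(H_Q-1)^2\big)\le\mathcal E(Q)+o(1).
\]
Now let $S=S_h\to\infty$ sufficiently slowly and sum over $Q$.
\end{proof}

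\begin{lemma}\label{lem:refine}
Given a cylindrical approximation, we can subdivide its squares and discard an area $o(L^2)$ so that $S_h\to\infty$, $S_h\le\sqrt L$, and the following quantities tend to zero uniformly in $Q$:
\[
\|u-u_Q\|_{L^\infty(Q)}+\|\nabla u-\nabla u_Q\|_{L^2(Q)},\qquad
\int_{Q\cap G}H\dd A-\int_QH_Q,\qquad
\sum_{q\text{ singular},\ q\cap Q\neq\emptyset}\diam u(q).
\]
Here $H$ and $\mathrm dA$ are the mean curvature and the area element of $u$.
\end{lemma}

\begin{proof}
Subdivide into squares of a fixed side $S$, and keep those away from the boundary with $\mathcal R(Q^*)+\int_Q(H^h)^2\le S^3$. Since $\int(H^h)^2\le CL^2$, this discards an area of at most $CL^2/S+o(L^2)$.

Along any sequence of kept squares, after translations and passing to a subsequence, $u$ and $u_Q$ converge weakly in $W^{2,2}(Q)$ to the same isometric immersion $\bar u$. So the first quantity tends to zero. By \eqref{eq:sing}, so do the third quantity and $|Q\setminus G|$. The coefficients $1_G\sqrt{\det g}\,g^{ij}\nu$ of $\partial_{ij}u$ in $1_GH\dd A$ are bounded and converge in measure to $\delta^{ij}\bar\nu$. Hence both integrals converge to $\int_Q\bar\nu\cdot\Delta\bar u$. Finally let $S\to\infty$ slowly.
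\end{proof}

\section{Plane sections and the geometric inequality}\label{sec:sections}

\subsection{Simple curves in the plane}

Let $\gamma:[0,s_*]\to\R^2$ be a simple regular $C^1$ curve with $\gamma(0)=0$. Let $\varphi(s)$ be the continuous polar angle of $\gamma(s)$, measured from $\gamma'(0)$, so that $\varphi(0)=0$. Put $N=\lfloor\max\varphi/2\pi\rfloor$ and let $s_j$ be the first time at which $\varphi=2\pi j$. For $1\le j\le N$ we call $\gamma[s_{j-1},s_j]$ the $j$-th \emph{loop}, and we set
\[
K_j=\conv\gamma[0,s_j],\qquad r_j=|\gamma(s_j)| .
\]
The times $s_j$ do not change if $\gamma$ is composed with an orientation preserving linear isomorphism. The \emph{turning} of a curve is the total change of its tangent angle.

\begin{lemma}\label{lem:loops}
\begin{enumerate}[a)]
\item If $\gamma(s_*)$ lies on a supporting line of $\gamma$, the turning of $\gamma$ is at most $2\pi N+3\pi$.
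\item The tangent directions of a loop do not lie in an open half circle.
\item The $r_j$ increase, $0$ is an interior point of $K_j$, and $K_j$ is the convex hull of the $j$-th loop.
\item Let $1\le j<j+n\le N$, let $e\in S^1$, and let $z$ maximise $z\cdot e$ on $\gamma[0,s_j]$. Then $\gamma[s_j,s_{j+n}]$ meets the ray $z+(0,\infty)e$ in $n-1$ points such that, between any two of them, the tangent angle oscillates by at least $\pi/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The direction of $\gamma(s')-\gamma(s)$ has a continuous argument $\Theta$ on the triangle $0\le s\le s'\le s_*$. The turning is $\Theta(s_*,s_*)-\Theta(0,0)$. We have $\Theta(0,s_*)-\Theta(0,0)=\varphi(s_*)$, and $|\Theta(s_*,s_*)-\Theta(0,s_*)|\le\pi$ because of the supporting line.

b) Otherwise $\gamma\cdot e$ would be strictly monotone on the loop for some $e$. But it vanishes there at least twice.

For c) and d) we use the following observation. Let $s_0>0$ and $e\cdot\gamma(s_0)>0$. Continue $\gamma[0,s_0]$ by the ray $\gamma(s_0)+(0,\infty)e$, and let $M$ be the supremum of the polar angle along this path. \emph{If $i\ge1$ is an integer and $\varphi(s')\ge M+2\pi i$, then $\gamma$ meets the ray at a time $s\le s'$ at which $\varphi(s)$ exceeds the angle on the ray by $2\pi i$.} Indeed, draw the path in the half plane with coordinates $(r,\varphi)$, $r\ge0$, and shift it by $(0,2\pi i)$. The shifted path joins $(0,2\pi i)$ to $r=\infty$ within $\{\varphi\le M+2\pi i\}$. Hence it meets the path $(|\gamma|,\varphi)[0,s']$, which starts at $(0,0)$. As $\gamma$ is simple, they can only meet on the shifted ray.

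c) The observation with the radial ray from $\gamma(s_j)$ and $i=1$ gives $r_{j+1}>r_j$. For every direction $e$ the maximum of $\gamma\cdot e$ on $[0,s_j]$ is positive, since $\gamma$ has made a full turn. If it were attained at some $s_0\le s_{j-1}$, the radial ray from $\gamma(s_0)$ would be met by time $s_j$, giving a larger value.

d) Along the ray the polar angle varies by less than $\pi/2$, so $M\le2\pi j+\pi/2$. Apply the observation with $i=1,\dots,n-1$. The resulting points lie outside $K_j$, and so on $\gamma[s_j,s_{j+n}]$. Their polar angles differ by more than $3\pi/2$. Suppose that the tangent angle oscillates by less than $\pi/2$ between two of them. Since the chord is parallel to $e$, the function $\gamma\cdot e$ is monotone, and hence positive, between these points. Then $\varphi$ changes by less than $\pi$, a contradiction.
\end{proof}

The next lemma is the source of the sharp constant. Here $f$ is as in Proposition~\ref{prop:main}.

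\begin{lemma}\label{lem:hull}
Let $\xi$ be a plane $W^{2,2}$ curve of unit speed on an open interval, with curvature $\kappa$. Suppose that $\xi(\tau_0)=\xi(\tau_1)$ for some $\tau_0<\tau_1$, and that the whole curve lies in $K=\conv\xi[\tau_0,\tau_1]$. Then, with $2\pi\rho=\Per K$,
\[
\int_{\tau_0}^{\tau_1}f(\kappa)\ge2\pi\rho\,f(1/\rho).
\]
\end{lemma}

\begin{proof}
The set $K$ has interior, because a regular curve in a line cannot close up. Let $Y\subset[\tau_0,\tau_1]$ be the set of times at which a point of $\partial K$ is visited for the first time. Since $\xi$ is injective on $Y$, we have $|Y|\le2\pi\rho$. In each direction $K$ has two supporting lines. Both contain a point of $\xi(Y)$, and $\xi$ is tangent to them there. So the direction of the tangent line takes every value at least twice on $Y$, and the area formula gives $\int_Y|\kappa|\ge2\pi$.

A closed curve is at least as long as the boundary of its convex hull. We can therefore enlarge $Y$ to a set of measure $2\pi\rho$. Jensen's inequality on this set proves the claim, since $f$ is positive, even and nondecreasing on $[0,\infty)$.
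\end{proof}

\subsection{Sections of the mid-surface}

We now begin the proof of Proposition~\ref{prop:main}. We may assume that the conclusions of Lemma~\ref{lem:refine} hold. Indeed, setting $H^h=0$ on an area $o(L^2)$ changes $\fint H^h$ by $o(1)$ and does not increase $f(H^h)$. Fix an integer $n\ge3$. Constants $C$ do not depend on $n$, while $c_n$, $C_n$ and the terms $o(1)$ may. All estimates are uniform in the planes and curves considered.

Choose a smooth open set $U\subset L\omega$, at distance at least $c_nL$ from $\partial(L\omega)$, with
\begin{equation}\label{eq:U}
|L\omega\setminus U|\le L^2/n^2,\qquad\operatorname{length}u(\partial U)\le L(|\partial\omega|+1/n).
\end{equation}
To find it, approximate $\omega$ from within by a smooth set with almost the same area and perimeter \cite{TS}. Then average over the parallel curves of its boundary in a thin collar, using $\int\dist(\nabla u,\mathcal O)\le C\eps L^2$ from \eqref{eq:u}. Lemma~\ref{lem:refine} and the Cauchy--Schwarz inequality give
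\begin{equation}\label{eq:H}
\int_{U\cap G}H\dd A\ge\int_{L\omega}H^h-(C/n+o(1))L^2 .
\end{equation}

Consider the planes $P=\{z:z\cdot m=t\}$, oriented by $m\in S^2$. They carry the measure $\mathrm dP=\mathrm dt\dd m$, where $\mathrm dm$ is the uniform probability on $S^2$. Put
\[
\Gamma=\{x\in\overline U:u(x)\in P\},\qquad\Gamma_G=\Gamma\cap G .
\]
By Sard's theorem, for a.e.\ $P$ the set $\Gamma$ is a compact $C^2$ one-manifold which is transversal to $\partial U$ and to the grid, and which avoids the vertices and the intersections of the grid with $\partial U$. By Lemma~\ref{lem:thick}, $u(\Gamma_G)$ is a finite union of disjoint simple curves. We orient all of $\Gamma$ by the gradient of $u\cdot m$ rotated through a right angle. The sign is chosen so that the unit tangent $T$ of $u(\Gamma_G)$ satisfies $(m\wedge T)\cdot\nu>0$. With $\kappa$ the signed curvature of $u(\Gamma_G)$ in $P$, define
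\begin{gather*}
\mathcal T(P)=\int_{u(\Gamma_G)}\kappa\dd s,\qquad
\mathcal F(P)=\sum_Q\int_{\Gamma_G\cap Q}f(H_Q)\,|\mathrm dx_1|,\qquad
k(P)=\#(\Gamma\cap\partial U),\\
\beta(P)=\sum_{q\text{ singular},\ q\cap\Gamma\ne\emptyset}\big(1+\eps^{-1}\diam u(q)\big).
\end{gather*}
On each square $Q$ we use the coordinates in which $u_Q=\xi(x_1)+x_2a$.

For fixed $m$, the coarea formula on the surface reads $\mathrm ds\dd t=|m\wedge\nu|\dd A$. By Meusnier's formula, $\kappa|m\wedge\nu|$ is the normal curvature in the direction $T$. Hence, for $\phi\ge0$,
\begin{equation}\label{eq:coarea}
\int_\R\int_{\Gamma_G}\phi\dd\mathcal H^1\dd t\le C\int_U\phi,\qquad
\int_\R\int_{u(\Gamma_G)}\phi|\kappa|\dd s\dd t\le C\int_U\phi|\nabla^2u| .
\end{equation}
As $m$ varies, $T$ is uniformly distributed in the tangent plane, so the mean normal curvature is $H/2$. The coarea formula in the reference domain gives $|\mathrm dx_1|\dd t=|\partial_2u\cdot m|\dd x$. The mean of $|v\cdot m|$ is $|v|/2$ for every vector $v$. Together with \eqref{eq:sing}, these facts yield
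\begin{equation}\label{eq:crofton}
\begin{aligned}
\int\mathcal T\dd P&=\frac12\int_{U\cap G}H\dd A,&\qquad
\int\mathcal F\dd P&\le\Big(\frac12+o(1)\Big)\int_{L\omega}f(H^h),\\
\int k\dd P&=\frac12\operatorname{length}u(\partial U),&
\int\beta\dd P&\le C\eps^{1/2}L^2 .
\end{aligned}
\end{equation}

The curves in $u(\Gamma_G)$ also have ends at singular cells. These ends must not be counted as cores of scrolls, and we remove them next.

\begin{lemma}\label{lem:repair}
For a.e.\ $P$ there is a finite family of disjoint, simple, oriented, regular $C^1$ curves in $P$ with at most $k(P)$ ends in total and with total turning at least $\mathcal T(P)-C\beta(P)$. The curves consist of non-overlapping sub-arcs of $u(\Gamma_G)$ and of at most $C\beta(P)$ further arcs, called \emph{seams}. The total absolute curvature of the seams is at most $C\beta(P)$.
\end{lemma}

\begin{proof}
The set $\Gamma$ crosses the boundary of a cell in at most $12$ points. Consider the arcs of $\Gamma\setminus G$. If such an arc reaches $\partial U$, we drop it, and the adjacent end of $u(\Gamma_G)$, if any, replaces an end on $u(\partial U)$. Each other non-closed arc leads from a terminal point to an initial point of $u(\Gamma_G)$. Call these points \emph{loose}. There are at most $C\beta$ of them, and they are matched by chords of total length at most $C\eps\beta$.

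Prolong the curves at the loose points by arbitrarily short segments. By Sard's theorem we can put the new endpoints in general position: a line through two of them contains no other endpoint or corner and is transversal to all the curves. Among the matchings of terminal to initial points choose one of least total length. Its chords are pairwise disjoint by the triangle inequality, and their total length is at most $C\eps\beta$.

By Lemma~\ref{lem:thick}, the images of regular cells have diameter at most $2\eps$, and the images of their centres are $\eps/2$-separated. So a chord of length $l$ passes within $\eps$ of at most $C(1+l/\eps)$ of these images. By B\'ezout's theorem it crosses the section of each of them at most $36$ times, and at most $12$ short segments are attached to each. Altogether there are at most $C\beta$ crossings.

In a tiny neighbourhood of each crossing, reconnect the two strands in the way that respects their orientations and makes them disjoint. Then round off the corners. Each of these $C\beta$ modifications involves a bounded amount of absolute curvature. The resulting curves have the stated properties.
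\end{proof}

\subsection{Good arcs and coils}

We need to recognise the parts of a section which follow one of the cylinders. Choose $\eta_h\to0$ with $\eta_h^4\ge\sup_Q\|\nabla u-\nabla u_Q\|_{L^2(Q)}$. On each square put
\[
\chi=\min\Big\{1,\ \big(|\nabla u-\nabla u_Q|/\eta_h-1\big)_++\big(2-\dist(\cdot,\partial Q)/\sqrt{S_h}\big)_+\Big\},
\]
and put $\chi=1$ outside the squares. This function is Lipschitz. In each $Q$ the first summand is non-zero on an area of at most $\eta_h^6$, so its gradient has integral at most $\eta_h^2\|\nabla^2(u-u_Q)\|_{L^2(Q)}$. The second summand is non-zero on an area $O(S_h^{3/2})$, and its gradient has integral $O(S_h)$. Therefore
\[
|\{\chi>0\}\cap U|+\int_U|\nabla\chi|=o(L^2).
\]

Let $\chi_m$ be equal to $1$ on the squares whose axis satisfies $|a\cdot m|<n^{-2}$, and equal to $\chi$ elsewhere. For a given square, these $m$ have probability $n^{-2}$. The \emph{defect} of $\alpha\subset\Gamma_G$ is
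\[
\delta(\alpha)=\int_\alpha\Big(|\nabla\chi_m|+\frac{1+(H^h)^2}{n^2}\Big)\dd\mathcal H^1+\int_{u(\alpha)}\chi_m|\kappa|\dd s .
\]
From \eqref{eq:u}, \eqref{eq:coarea} and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{eq:defect}
\int\delta(\Gamma_G)\dd P\le(Cn^{-2}+o(1))L^2 .
\end{equation}

A connected curve $\alpha\subset\Gamma_G$, or its image, is \emph{good} if $\delta(\alpha)<1/2$ and $u(\alpha)$ has total absolute curvature at least $\pi$. In this case $\chi_m<1$ on $\alpha$, since otherwise $\chi_m\ge1/2$ on $\alpha$ and $\delta(\alpha)\ge\pi/2$. So $\alpha$ lies in a single square $Q$, at distance at least $\sqrt{S_h}$ from $\partial Q$. Moreover $|a\cdot m|\ge n^{-2}$, and $\nabla u=\nabla u_Q+o(1)$ on $\alpha$. In particular $\partial_2u\cdot m\ne0$ on $\alpha$.

Let $\Pi$ be the orthogonal projection onto $a^\perp$, which maps $P$ bijectively onto $a^\perp$. The preceding facts imply:
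\begin{enumerate}
\item[(G)] A good curve is a graph of slope at most $C_n$ over an interval $J$ of the $x_1$-axis, and $|J|+\int_JH_Q^2\le n^2$. Parametrised by $x_1$, the curve $\Pi u(\alpha)$ is $o(1)$-close to $\Pi\xi$ in $C^1(J)$.
\end{enumerate}
It follows that a good curve is never closed. It also follows that a sub-arc on which the tangent angle of $\Pi u(\alpha)$ oscillates by $\pi/2$ or more has $x_1$-extent at least $c_n$.

Now take the curves of Lemma~\ref{lem:repair}. Cut each non-closed one at a point on a supporting line. Every end then belongs to one \emph{half-arc} $\gamma$, which we parametrise from that end, taken as the origin. If this reverses the orientation, we also reverse the orientation of $P$, so that the turning is preserved. Lemma~\ref{lem:loops} applies to $\gamma$.

The pieces $\gamma[s_j,s_{j+n}]$ with $j=1,n+1,2n+1,\dots$ and $j+n\le N$ are called \emph{coils}. A coil is \emph{tight} if it meets no seam, is good, and satisfies
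\[
(\Per K_{j+n}+r_{j+n})-(\Per K_j+r_j)\le L^{-1/2}.
\]
At the end of a good coil we have $\Per K_{j+n}+r_{j+n}\le C_n$, because $K_{j+n}$ is the hull of a loop of bounded length and contains the origin. Since $\Per K_j+r_j$ increases with $j$, each half-arc has at most $C_nL^{1/2}$ good coils without seams which are not tight.

Every loop and every closed curve has total absolute curvature at least $\pi$. Hence at most $C\beta$ coils and closed curves meet a seam. Among the others, at most $2\delta(\Gamma_G)$ are not good, and this includes all the closed ones. A simple closed curve has turning $\pm2\pi$. With Lemma~\ref{lem:loops}a) we conclude that
\begin{equation}\label{eq:count}
\mathcal T\le2\pi n\,\#\{\text{tight coils}\}+Cn\big(\beta+\delta(\Gamma_G)\big)+C_nL^{1/2}k .
\end{equation}

\begin{lemma}\label{lem:coil}
Let $\gamma[s_j,s_{j+n}]$ be a tight coil, with $Q$, $a$, $J$ and $\Pi$ as in \textup{(G)}, and let $2\pi\rho=\Per\Pi K_j$.
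\begin{enumerate}[a)]
\item We have $c_n\le\rho\le C_n$ and $\int_Jf(H_Q)\dd x_1\ge2\pi(n-2)\rho f(1/\rho)-o(1)$.
\item $\Pi K_{j+n}$ contains the neighbourhood of $\Pi K_j$ of radius $(n-2)(1-o(1))\eps$.
\item If $a'$ is the axis of another tight coil of the same half-arc, then $|a\wedge a'|=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step1{Proof of a).} It suffices to show that every sequence of tight coils with $h\to0$ has a subsequence along which the claim holds. Translate $J$ and identify $a^\perp$ with $\R^2$. By (G) and Lemma~\ref{lem:loops}b), each of the $n$ loops occupies an interval of length at least $c_n$. Along a subsequence these intervals converge, and $\Pi\xi$ converges in $C^1$ and weakly in $W^{2,2}$. The projected coils have the same limit.

By tightness, the nested sets $\Pi K_j,\dots,\Pi K_{j+n}$ have a common limit $K$. Also by tightness, and because the endpoints of all loops lie on one ray, each limiting loop is closed. By Lemma~\ref{lem:loops}c), each has convex hull $K$. Lemma~\ref{lem:hull} therefore applies to the $n-2$ inner loops, and the inequality follows by weak lower semicontinuity. The bounds on $\rho$ follow from (G) and Lemma~\ref{lem:loops}b).

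\step2{Proof of b).} Let $x,x'$ be points of the coil in the reference domain with $|x-x'|\ge c_n$. We claim that
\begin{equation}\label{eq:sep}
|\Pi(u(x')-u(x))|\ge(1-o(1))\eps .
\end{equation}
Write $u(x')-u(x)=v+sa$ with $v\perp a$, and suppose that $|v|\le\eps$. The left-hand side is orthogonal to $m$, so $|s|\le n^2\eps$. Since $\partial_2u(x)=a+o(1)$, Lemma~\ref{lem:thick} gives $u(x+se_2)=u(x)+sa+o(\eps)$. The same lemma now yields
\[
|v|\ge|u(x')-u(x+se_2)|-o(\eps)\ge(1-o(1))\eps ,
\]
which proves \eqref{eq:sep}.

Apply Lemma~\ref{lem:loops}d) to $\Pi\gamma$ and an arbitrary direction $e$. By (G), the $n-1$ points on the ray have mutual distance at least $c_n$ in the reference domain. By \eqref{eq:sep}, the farthest of them is at distance at least $(n-2)(1-o(1))\eps$ from $z$. So the support function increases by this amount in every direction.

\step3{Proof of c).} Suppose that the claim fails along a sequence. The two coils then lie in different squares $Q$ and $\tilde Q$. Translate the reference coordinates of each square to the beginning of its coil, and keep the end of the half-arc at the origin of space. Along a subsequence, $m$, $a$ and $a'$ converge, and $b:=a\wedge a'\ne0$ in the limit. By (G), Lemma~\ref{lem:refine} and $S_h\to\infty$, the map $u$ converges locally uniformly to two $C^1$ cylinders
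\[
\xi(x_1)+x_2a\ \text{ on }J\times\R,\qquad\tilde\xi(\tilde x_1)+\tilde x_2a'\ \text{ on }\tilde J\times\R .
\]

The limiting convex hulls of the two coils are nested subsets of $m^\perp$ with non-empty interior. The function $z\mapsto b\cdot z$ is constant along both axes. It is not constant on $m^\perp$, because $b\cdot a=0\ne m\cdot a$. So the ranges of $b\cdot\xi$ and $b\cdot\tilde\xi$ have an interval in common. By Sard's theorem they share a regular value $\tau_0$, attained at interior points.

The two corresponding rulings lie in the plane $b\cdot z=\tau_0$ and are not parallel, so they meet. Their intersection is a non-degenerate solution, for the limiting cylinders and $\tau=\tau_0$, of the four equations
\[
u(x)=u(\tilde x),\qquad b\cdot u(x)=\tau .
\]
By the stability of the Brouwer degree, for small $h$ these equations have solutions $x\in Q$, $\tilde x\in\tilde Q$ for all $\tau$ in a fixed interval around $\tau_0$. Since $u$ is injective on $G$, one of $x,\tilde x$ lies in a singular cell. But by Lemma~\ref{lem:refine}, the values of $b\cdot u$ on the singular cells which meet $Q\cup\tilde Q$ form a set of measure $o(1)$. This is a contradiction.
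\end{proof}

\subsection{Summation over all planes}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Put $g(\rho)=2-\rho f(1/\rho)$ for $\rho>0$. This function is concave, so $g_+$ is unimodal. We have $g_+\le2$ and $2\pi\int_0^\infty g_+=J_f<\infty$.

Fix a half-arc, and let $\Pi_*$ be the projection belonging to its first tight coil. By Lemma~\ref{lem:coil}c) and $|a\cdot m|\ge n^{-2}$, the projections belonging to its tight coils induce the same metric on $P$ up to a factor $1+o(1)$. So parts a) and b) of the lemma hold for all these coils with $\Pi_*$ in place of $\Pi$. Let $\rho_1,\rho_2,\dots$ be the corresponding values of $\Per(\Pi_*K_j)/2\pi$. By b) and the monotonicity of the perimeter of convex sets,
\[
\rho_{i+1}-\rho_i\ge(n-2)(1-o(1))\eps .
\]
Comparing the sum with an integral gives
\[
2\pi(n-2)\sum_ig_+(\rho_i)\le(1+o(1))\frac{J_f}\eps+Cn .
\]

By a), the $i$-th tight coil satisfies
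\[
4\pi n-\int_Jf(H_Q)\dd x_1\le2\pi(n-2)g(\rho_i)+8\pi+o(1).
\]
Different coils do not overlap, there are at most $k$ half-arcs, and the number of tight coils is at most $(\pi n)^{-1}\int_{u(\Gamma_G)}|\kappa|\dd s$. Hence \eqref{eq:count} gives, for a.e.\ $P$ and small $h$,
\[
2\mathcal T-\mathcal F\le(1+o(1))\frac{J_f}\eps\,k+C_nL^{1/2}k+Cn\big(\beta+\delta(\Gamma_G)\big)+\frac Cn\int_{u(\Gamma_G)}|\kappa|\dd s .
\]
We integrate over $P$ and use \eqref{eq:u} and \eqref{eq:U}--\eqref{eq:defect}. The result is
\[
\int_{L\omega}\big(2H^h-f(H^h)\big)\le(1+o(1))\frac{J_f}\eps\,L\Big(|\partial\omega|+\frac1n\Big)+\Big(\frac Cn+o(1)\Big)L^2 .
\]
Divide by $L^2|\omega|$ and recall that $\eps L\to\theta$. Letting $h\to0$ and then $n\to\infty$ completes the proof.
\end{proof}

\end{document}
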